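\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\C}{\mathcal C}
\newcommand{\CC}{\widetilde{\mathcal C}}
\newcommand{\D}{\mathcal D}
\newcommand{\Se}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup}{Setup}

\begin{document}
\title{Triangulated structures on cluster categories of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
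We study 2-Calabi-Yau triangulated categories whose quotient by a cluster-tilting object is the module category of a quiver of type $A_n$. No enhancement is assumed.
Over an algebraically closed field of characteristic different from 2, we show that every such category is triangle equivalent to the cluster category.
In characteristic 2 we show that this is false for all $n\geq 18$: the cluster category has a second triangulation, with the same suspension and the same abelian quotients, which is neither algebraic nor topological.
Thus algebraicity cannot be removed from the recognition theorem of Keller and Reiten, even for categories with finitely many indecomposables.
\end{abstract}
\maketitle

\section{Introduction}

A cluster-tilting object $T$ in a triangulated category $\mathcal T$ gives an abelian quotient $\mathcal T/\add\Sigma T\cong\modf\End(T)$, see \cite{KR07,KZ}. Grimeland and Jacobsen \cite{GJ} proved a converse for connected 2-Calabi-Yau categories with finitely many indecomposables: apart from a degenerate case, all abelian quotients with cohomological quotient functor have this form. It remains to understand how much of $\mathcal T$ such a quotient remembers.

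The main result in this direction is the recognition theorem of Keller and Reiten \cite{KR08}. If $\mathcal T$ is 2-Calabi-Yau and \emph{algebraic}, and the quotient is $\modf kQ$ for an acyclic quiver $Q$, then $\mathcal T$ is triangle equivalent to the cluster category of $Q$ \cite{BMRRT,Ke}. Amiot \cite{Am} needs the same hypothesis to identify standard finite triangulated categories with triangulated orbit categories. Neither cluster-tilting theory nor the theory of abelian quotients uses an enhancement, so one would like to know whether the hypothesis is necessary.

Triangulated categories without enhancements were constructed in \cite{MSS,RVdB}, and Muro \cite{Mu} asked for finite examples over a perfect field. Recently Heller's classification of pretriangulations \cite{He} has been used to produce pretriangulated categories in which the octahedral axiom fails \cite{CILLSZ}. D\'iaz Cabrera and Muro \cite{DCM} found an exotic pretriangulation of the projective modules over the preprojective algebra of type $\mathbb L_2$, and He and Le \cite{HL} proved that it is a triangulation. That category has no non-zero rigid objects, so it has no bearing on the recognition theorem. To our knowledge, no exotic triangulation of a cluster category has appeared before.

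In section 2 we describe the cluster category of type $A_n$ and recall Heller's theorem. In section 3 we use Serre duality to express the octahedral axiom as the additivity of a trace.

In section 4 we construct such a trace as the square root of a quadratic form, and in section 5 we show that it does not come from an enhancement. We say that a triangulated category \emph{has a model} if it is triangle equivalent, not necessarily $k$-linearly, to a full triangulated subcategory of the homotopy category of a stable $\infty$-category. Algebraic and topological triangulated categories have models. Our first main result is:

\begin{theorem}\label{exotic}
Let $k$ be a field of characteristic $2$ and let $n\geq18$. The cluster category of type $A_n$ over $k$ has a triangulation without a model, whose suspension functor and cohomological functors are those of the standard triangulation.
\end{theorem}

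The new category is therefore 2-Calabi-Yau, with the same cluster-tilting objects and the same abelian quotients as the cluster category, but it is not triangle equivalent to it.

In section 6 we show that the recognition theorem in type $A$ needs no enhancement in any other characteristic:

\begin{theorem}\label{recognition}
Let $k$ be algebraically closed of characteristic different from $2$. Let $\mathcal T$ be a Hom-finite Krull-Schmidt 2-Calabi-Yau triangulated $k$-category with a cluster-tilting object whose endomorphism algebra is $kQ$, for a quiver $Q$ of type $A_n$, $n\geq2$. Then $\mathcal T$ is triangle equivalent to the cluster category of $Q$.
\end{theorem}

We do not treat the cases $n<18$ in characteristic 2, or the types $D$ and $E$.

\section{Background}

\begin{setup}
We fix a field $k$ and an integer $n\geq2$, and put $m=n+1$ and $N=n+3$. By 2-Calabi-Yau we mean that $\Sigma^2$ is a Serre functor. A \emph{pretriangulation} is a class of triangles satisfying Verdier's axioms, except possibly the octahedral axiom. Modules over a $k$-category are contravariant functors of finite total dimension.
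\end{setup}

Let $\D$ be the $k$-category whose objects are the pairs of integers $(i,j)$ with $0<j-i<m$. The space $\Hom((i,j),(i',j'))$ is spanned by one \emph{basis morphism} if
\begin{equation}\label{hom}
i\leq i'<j\leq j'<i+m,
\end{equation}
and is zero otherwise. The composite of two basis morphisms is the basis morphism with the same ends if there is one, and zero otherwise. Unlabelled arrows between pairs denote basis morphisms. The category $\D$ is generated by the \emph{rising} arrows $(i,j)\to(i,j+1)$ and the \emph{falling} arrows $(i,j)\to(i+1,j)$, subject to the mesh relations with commutative squares. By \cite{Ha} it is the category of indecomposables in the bounded derived category of type $A_n$.

The following automorphisms of $\D$ permute the basis morphisms:
\[\tau(i,j)=(i-1,j-1),\qquad s(i,j)=(j,i+m),\qquad F=\tau^{-1}s.\]
On objects, $\tau$ is the AR-translation and $s$ is the suspension. Note that $F^2=\tau^{-N}$.

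An automorphism of $\D$ which fixes the objects rescales the arrows by a 1-cocycle on the contractible complex formed by the arrows and squares. It is therefore isomorphic to the identity. Hence the cluster category is, as a $k$-category, the additive hull $\C$ of $\D/F$. We regard its objects as finite sequences of $F$-orbits and its morphisms as matrices. On $\C$ we have $s=\tau$ and $\tau^N=1$. A basis morphism increases $i+j$ by at most $m-2$, while $F$ increases it by $N$. So the Hom-spaces between indecomposables of $\C$ have dimension at most one.

The functor $\Se=\tau s=\tau^2$ is a Serre functor of $\C$. Explicitly, each indecomposable $X$ has a basis morphism $\omega_X:X\to\tau sX$. For any $q:X\to\Se X$ in $\C$, let $\tr q$ be the sum of the coefficients of the morphisms $\omega$ in the diagonal entries of $q$. For $a:X\to Y$ and $z:Y\to\Se X$ we then have
\begin{equation}\label{serre}
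\tr(za)=\tr(\Se a\circ z),
\end{equation}
and this pairing is perfect.

By the cocycle argument, the automorphisms of $\C$ fixing the objects are classified up to isomorphism by $k^\times$. We choose a representative of each $F$-orbit, and let $\chi_\lambda$ multiply a basis morphism $X\to F^aY$ by $\lambda^a$, where $X$ and $Y$ are representatives. These automorphisms commute with $\tau$ up to isomorphism. Put $\chi=\chi_{-1}$.

A \emph{triple} consists of integers $i<j<l<i+m$. By \eqref{hom} it gives an exact complex of representable functors
\begin{equation}\label{helix}
\cdots\to(l-m,j)\to(i,j)\xrightarrow{b_1}(i,l)\xrightarrow{b_2}(j,l)\xrightarrow{b_3}(j,i+m)\to\cdots,
\end{equation}
in which moving three steps to the right amounts to applying $s$. The \emph{rotation} of $(i,j,l)$ is $(j,l,i+m)$.

\begin{lemma}\label{constant}
A function on triples which is independent of $l$ and invariant under rotation is constant.
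\end{lemma}
\begin{proof}
It is independent of each coordinate separately, so its values at $(i,j,l)$ and $(i,i+1,i+2)$ agree. Moreover $(i-1,i,i+1)$ rotates to $(i,i+1,i-1+m)$.
\end{proof}

\begin{lemma}\label{suspension}
Suppose that $\C$ is given a 2-Calabi-Yau triangulated structure whose suspension $\Sigma$ agrees with $\tau$ on objects. Then $\Sigma\cong\tau\chi$.
\end{lemma}
\begin{proof}
We have $\Sigma\cong\tau\chi_\lambda$, and $\Sigma^2\cong\tau^2$ gives $\lambda=\pm1$. It remains to exclude $\Sigma=\tau$ when $2\neq0$ in $k$.

Assume $\Sigma=\tau$. By uniqueness of minimal resolutions, each triple has a unique scalar $c(i,j,l)\neq0$ such that $(\lambda_1b_1,\lambda_2b_2,\lambda_3b_3)$ is a triangle precisely when $\lambda_1\lambda_2\lambda_3=c(i,j,l)$. Complete the identity of $(i,j)$ and the arrow $(i,l)\to(i,l+1)$ to a morphism of triangles. Its third component must be a basis morphism, so $c$ is independent of $l$. Rotating a triangle twice shows that $c$ is invariant under rotation of triples. Hence $c$ is constant. But rotating a triangle three times gives $c(i-1,j-1,l-1)=-c(i,j,l)$.
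\end{proof}

From now on $\Sigma=\tau\chi$, and $\Delta$ denotes the standard triangulation of $(\C,\Sigma)$ from \cite{Ke}.

The category $\modf\C$ is Frobenius, and we identify $\C$ with its projective-injective objects. Every module is the image $M$ of some $h:Z\to W$ in $\C$. An endomorphism of $M$ corresponds to the composite $e:Z\twoheadrightarrow M\to M\hookrightarrow W$. This identifies $\End(M)$ with
\[\mathcal E(h)=h\End(Z)\cap\End(W)h,\]
and the endomorphisms factoring through a projective with $h\Hom(W,Z)h$. We say that $e$ \emph{represents} the corresponding stable endomorphism of $\im h$.

By \eqref{serre}, the annihilators of $h\Hom(W,Z)h$ and of $\mathcal E(h)$ in $\Hom(W,\Se Z)$ are, respectively,
\[\mathcal Z(h)=\{z\mid \Se h\circ z\circ h=0\},\qquad
\mathcal Z_0(h)=\{z\mid zh=0\}+\{z\mid \Se h\circ z=0\}.\]
This proves the following lemma.

\begin{lemma}\label{duality}
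Sending $e$ to the form $z\mapsto\tr(ze)$ identifies the stable endomorphisms of $\im h$ with the linear forms on $\mathcal Z(h)$ which vanish on $\mathcal Z_0(h)$.
\end{lemma}

A sequence $(f,g,h)$ of the shape of a triangle is called \emph{exact} if its $\Sigma$-periodic continuation is exact in $\modf\C$. A \emph{twist} is a natural automorphism $u$ of the identity functor of $\underline{\modf}\,\C$ which commutes with $\Omega$. Let $\Delta_u$ consist of the exact sequences $(f,g,h')$ for which there is some $(f,g,h)\in\Delta$ such that $h'$ represents $u_{\im h}$. The last condition does not depend on the choice of $h$. We use Heller's theorem in the following form, see \cite[Theorem 16.4]{He} and \cite[Section 3]{GKO}.

\begin{theorem}[Heller]\label{heller}
On $\underline{\modf}\,\C$ we have $\Sigma\cong\Omega^{-3}$. The map $u\mapsto\Delta_u$ is a bijection from the twists to the pretriangulations of $(\C,\Sigma)$.
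\end{theorem}

The same pairs $(f,g)$ occur in $\Delta$ and in $\Delta_u$. Hence they have the same cohomological functors.

\section{When is a twist octahedral?}

We use Neeman's form of the octahedral axiom, see \cite[Theorem 1.8]{Ne91} and \cite[Section 1.4]{Ne01}. After a rotation it reads as follows. Given triangles $(f,g,h)$ and $(f',g',h')$ and morphisms $b,c$ with $cg=g'b$, there is a morphism of triangles $(a,b,c)$ whose mapping cone
\[\mathbf f=\begin{pmatrix}-g&0\\b&f'\end{pmatrix},\qquad
\mathbf g=\begin{pmatrix}-h&0\\c&g'\end{pmatrix},\qquad
\mathbf h=\begin{pmatrix}-\Sigma f&0\\\Sigma a&h'\end{pmatrix}\]
is a triangle.

He and Le \cite{HL} characterized the octahedral twists by lifting along short exact sequences, as in condition \textbf b below. We need the Serre dual condition \textbf c, and include a full proof.

\begin{theorem}\label{criterion}
For a twist $u$ the following are equivalent.
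\begin{description}
\item[a] $\Delta_u$ is a triangulation.
\item[b] Every short exact sequence in $\modf\C$ has an endomorphism whose three components are stably equal to those of $u$.
\item[c] Let $d=\sm{d_1&0\\ *&d_2}$ be a differential in a termwise split extension of two exact complexes over $\C$. Let $e,e_1,e_2$ represent $u$ on the images of $d,d_1,d_2$. Then every $z=\sm{z_1&0\\ *&z_2}\in\mathcal Z(d)$ satisfies
\[\tr(ze)=\tr(z_1e_1)+\tr(z_2e_2).\]
\end{description}
\end{theorem}

\begin{proof}
\textbf{a implies b:}
Given $0\to M'\to M\to M''\to0$, choose $(f,g,h)$ and $(f',g',h')$ in $\Delta$ with $\im\Sigma f=M''$ and $\im h'=M'$. Homotopy classes of chain maps between their periodic continuations correspond to $\Ext^1(M'',M')$, and such a class is determined by the two components $b,c$. We can therefore choose $b,c$, and then a mapping cone $(\mathbf f,\mathbf g,\mathbf h)\in\Delta$, such that the given sequence is isomorphic to
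\[0\to\im h'\to\im\mathbf h\to\im\Sigma f\to0.\]
Choose $(\tilde f,g,h)$ and $(f',g',\tilde h')$ in $\Delta_u$. Neeman's axiom for the same $b,c$ gives a cone $(\mathbf f,\mathbf g,\tilde{\mathbf h})\in\Delta_u$. The matrix $\tilde{\mathbf h}$ is triangular, and both it and its diagonal entries represent $u$. It defines the required endomorphism.

\textbf{b implies c:}
The images of $d_2,d,d_1$ form a short exact sequence. By \textbf b we may choose $e$ triangular with diagonal entries $e_1,e_2$. The three traces do not depend on these choices, since $z_i\in\mathcal Z(d_i)$.

\textbf{c implies a:}
Let $(\tilde f,g,h)$ and $(f',g',\tilde h')$ be in $\Delta_u$, and let $cg=g'b$. Choose $(f,g,h)$ and $(f',g',h')$ in $\Delta$, and a mapping cone $(\mathbf f,\mathbf g,\mathbf h)\in\Delta$ for $b,c$. Write $\mathbf h:Z\to W$, and let $e$ represent $u_{\im\mathbf h}$.

The lower triangular elements of $\mathcal Z(\mathbf h)$ form the annihilator of
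\[\mathbf h\Hom(W,Z)\mathbf h+\left\{\sm{0&0\\ *&0}\right\}.\]
By \textbf c they annihilate $e-\sm{-\Sigma\tilde f&0\\0&\tilde h'}$. Hence $u_{\im\mathbf h}$ has a representative of the form
\[\tilde{\mathbf h}=\begin{pmatrix}-\Sigma\tilde f&0\\\Sigma\tilde a&\tilde h'\end{pmatrix}.\]
As $\tilde{\mathbf h}\in\mathcal E(\mathbf h)$, we have $\tilde{\mathbf h}\mathbf g=0$ and $\Sigma\mathbf f\circ\tilde{\mathbf h}=0$. These equations say that $(\tilde a,b,c)$ is a morphism between the two given triangles. Its cone $(\mathbf f,\mathbf g,\tilde{\mathbf h})$ is exact because both triangles are exact, so it belongs to $\Delta_u$.
\end{proof}

\section{A second triangulation in characteristic 2}

The definitions of $\C$, $\Se$ and $\tr$ make sense over any commutative ring $R$, and \eqref{serre} remains valid. We write $\C_R$ for the resulting category. Let $\xi_X:\Se X=\tau^2X\to X$ be given on each indecomposable summand by $(i-2,j-2)\to(i,j)$, or by zero if there is no such basis morphism. Then $\xi$ is a natural transformation, and $\Se\xi_X=\xi_{\Se X}$.

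For $q,q':X\to\Se X$, equation \eqref{serre} and naturality give
\[\tr(q\xi q')=\tr(\xi\circ\Se q'\circ q)=\tr(q'\xi q).\]
The module $\Hom(X,\Se X)$ has a basis consisting of the matrices $b$ with one basis morphism as their only non-zero entry. These satisfy $b\xi b=0$. This is clear off the diagonal, and on the diagonal it follows from $\xi\omega=0$. Ordering the basis arbitrarily, we define a quadratic form by
\[\theta\Big(\sum\lambda_bb\Big)=\sum_{b<b'}\lambda_b\lambda_{b'}\tr(b\xi b').\]
Thus $2\theta(q)=\tr(q\xi q)$.

\begin{lemma}\label{quadratic}
Over any commutative ring the following hold.
\begin{enumerate}
\item $\theta(za)=\theta(\Se a\circ z)$ for $a:X\to Y$ and $z:Y\to\Se X$.
\item $\theta\sm{q_1&0\\ *&q_2}=\theta(q_1)+\theta(q_2)$.
\item The map $z\mapsto\theta(zh)$ is additive on $\mathcal Z(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements are identities between integer polynomials in the matrix coefficients, so it suffices to prove them for $2\theta$. Then (2) is clear, and (1) follows from
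\[\tr(za\,\xi\,za)=\tr(\Se a\circ z\circ a\xi\circ z)=\tr(\Se a\circ z\circ\xi\circ\Se a\circ z).\]
For (3), the cross term is $\tr(zh\,\xi\,z'h)=\tr(z\xi\circ\Se h\circ z'\circ h)=0$.
\end{proof}

In the rest of this section and in the next, $k$ has characteristic 2, so that $\Sigma=\tau$. Fix an additive map $\rho:k\to k$ with $\rho(1)=1$ and $\rho(\lambda^2\lambda')=\lambda\rho(\lambda')$. For perfect $k$ it is the square root. In general we first project linearly onto the subfield of squares.

By Lemma \ref{quadratic}, the map $z\mapsto\rho\theta(zh)$ is a $k$-linear form on $\mathcal Z(h)$ which vanishes on $\mathcal Z_0(h)$. By Lemma \ref{duality} there is a unique stable endomorphism $\eta_{\im h}$ whose representatives $e$ satisfy
\begin{equation}\label{eta}
\tr(ze)=\rho\theta(zh)\qquad\text{for all }z\in\mathcal Z(h).
\end{equation}

\begin{lemma}\label{twist}
The endomorphism $\eta_M$ depends only on $M$, and it vanishes when $M$ is simple. Moreover $u=1+\eta$ is a twist.
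\end{lemma}
\begin{proof}
Let $e,e'$ satisfy \eqref{eta} for $h:Z\to W$ and $h':Z'\to W'$. Any morphism $\im h\to\im h'$ is induced by morphisms $a,b$ with $h'a=bh$. Naturality means that $e'a-be\in h'\Hom(W,Z')h$. The annihilator of this subspace consists of the $z:W'\to\Se Z$ with $\Se h\circ z\circ h'=0$. For such $z$ we have $\Se a\circ z\in\mathcal Z(h')$ and $zb\in\mathcal Z(h)$, so
\[\tr(ze'a)=\rho\theta(\Se a\circ zh')=\rho\theta(zh'a)=\rho\theta(zbh)=\tr(zbe).\]
This proves naturality. Applied to the identity of $M$, it also proves independence of $h$.

Next let $Y\xrightarrow gZ\xrightarrow hW$ be exact, and write $e=hc$. Then $cg$ represents $\Omega\eta_{\im h}$ on $\im g$. For $z\in\mathcal Z(g)$ we can write $\Se g\circ z=z'h$, and then $z'\in\mathcal Z(h)$. Hence
\[\tr(zcg)=\tr(z'hc)=\rho\theta(z'h)=\rho\theta(\Se g\circ z)=\rho\theta(zg).\]
So $\eta$ commutes with $\Omega$.

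A simple module is the image of some $\omega_X$. Here $z$ is a scalar and $\theta(z\omega_X)=0$, so $\eta$ vanishes on it. Finally, $u$ acts on every triangle of the stable category, so it is invertible by induction on length and the five lemma.
\end{proof}

\begin{theorem}\label{octahedral}
For $u=1+\eta$, the class $\Delta_u$ is a triangulation of $(\C,\Sigma)$.
\end{theorem}
\begin{proof}
If $e$ represents $u_{\im d}$ and $z\in\mathcal Z(d)$, then $\tr(ze)=\tr(zd)+\rho\theta(zd)$. Both terms are additive on triangular matrices, so condition \textbf c of Theorem \ref{criterion} holds.
\end{proof}

It remains to see that $\eta\neq0$. For this we use a cycle of odd length in $\C$.

\begin{example}\label{cycle}
Let $n\geq18$, so that $N\geq21$, and put $p_r=\lfloor5Nr/21\rfloor$. Then $p_{r+1}-p_r\geq5$ and $p_{r+4}-p_r\leq N$. It follows that
\[p_{r+3}-p_r\leq m-3,\qquad p_{r+2}-p_r\leq m-8.\]
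Let $X_r=(p_r,p_{r+1}+1)$. Since $p_{r+21}=p_r+5N$, the object $X_r$ of $\C$ depends only on $r$ modulo 21. By \eqref{hom} there are basis morphisms
\begin{align*}
\alpha_r&:X_r\to\tau^2X_{r+1}=(p_{r+1}-2,\ p_{r+2}-1),\\
\beta_r&:X_r\to\tau sX_{r-1}=(p_r,\ p_{r-1}+m-1).
\end{align*}
Put $X=\bigoplus_{r\in\Z/21}X_r$ and $q=\sum_r(\alpha_r-\beta_r):X\to\Se X$.

The composite $\Se\alpha_{r+1}\circ\alpha_r$ ends, in $\D$, at a pair with first coordinate $p_{r+2}-4$. For $\Se\beta_{r-1}\circ\beta_r$ the first coordinate is $p_{r-2}+m-2$. Both numbers are at least $p_{r+1}+1$, so both composites vanish. The composites $\Se\beta_{r+1}\circ\alpha_r$ and $\Se\alpha_{r-1}\circ\beta_r$ both equal the basis morphism
\[X_r\to\tau^3sX_r=(p_{r+1}-2,\ p_r+m-3),\]
so they cancel in characteristic 2. Thus $\Se q\circ q=0$, which means that $1_{\Se X}\in\mathcal Z(q)$.

The last basis morphism followed by $\xi$ is $\omega_{X_r}$. Hence each of the 21 pairs $\{\alpha_r,\beta_{r+1}\}$ contributes $1$ to $\theta(q)$. No other pair gives a diagonal entry, so $\theta(q)=1$. Taking $z=1$ in \eqref{eta}, we conclude that $\eta_{\im q}\neq0$.
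\end{example}

\section{The second triangulation has no model}

We compare the two triangulations by means of Toda brackets. Let $X\xrightarrow fY\xrightarrow gZ\xrightarrow hW$ satisfy $gf=0$ and $hg=0$, and choose a triangle $(f,g',h')$. The bracket $\{h,g,f\}$ consists of the $w:\Sigma X\to W$ such that $wh'=hv$ for some $v$ with $vg'=g$. It is a coset of
\[h\Hom(\Sigma X,Z)+\Hom(\Sigma Y,W)\Sigma f,\]
and this subgroup does not depend on the triangulation.

Let $G$ be the sum of the indecomposables of $\C$. Put $\Lambda_R=\End_{\C_R}(G)$, and let $B$ be the bimodule $\Hom_\C(\Sigma G,G)$. We regard morphisms of $\C_\Z$ as matrices over $\Lambda_\Z$, and evaluate cochains on them by matrix multiplication. The cocycle in the next lemma is the usual universal Massey product \cite{BKS,Mu}, restricted to $\Lambda_\Z$.

\begin{lemma}\label{cocycle}
Suppose that a triangulation of $(\C,\Sigma)$ has a model. Then there is a Hochschild 3-cocycle $\gamma$ of $\Lambda_\Z$ with values in $B$ with the following property. Whenever $gf=0$ and $hg=0$ in $\C_\Z$, the component $\Sigma X\to W$ of $\gamma(h,g,f)$ lies in the bracket $\{h,g,f\}$ formed in $\C$.
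\end{lemma}
\begin{proof}
Let $A$ be the truncation to degrees 0 and 1 of the endomorphism ring spectrum of $G$ in the model. Then $\pi_0A=\Lambda_k$ and $\pi_1A=B$, and the brackets in question are matric Toda brackets of $A$.

We first replace $A$ by a dg ring. On the mod 2 Moore spectrum $S/2$, multiplication by 2 is the composite $S/2\to\Sigma S\to S\to S/2$, with the Hopf map in the middle. Smash this with $G$. Since $2=0$ in $\C$, the first map becomes a split epimorphism, the last a split monomorphism, and the composite zero. So the Hopf map acts as zero on $\pi_0A$. The Hurewicz map $\pi_1A\to H_1(A;\Z)$ is surjective, and its kernel is the image of this action. Hence the ring map from $A$ to the 1-truncation of $H\Z\wedge A$ is an equivalence. By \cite{Sh} we may therefore take $A$ to be a dg ring, and the brackets to be Massey products.

As $\Lambda_\Z$ is a free abelian group, the map $\Lambda_\Z\to H_0A$ lifts to an additive map $\phi$ into the 0-cycles. There is also a biadditive map $\psi$ with $d\psi(a,b)=\phi(a)\phi(b)-\phi(ab)$. Then
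\[\gamma(a,b,c)=\big[\phi(a)\psi(b,c)-\psi(ab,c)+\psi(a,bc)-\psi(a,b)\phi(c)\big]\in H_1A\]
is a cocycle. If $gf=0$ and $hg=0$ over $\Z$, the two middle terms of $\gamma(h,g,f)$ vanish, and the other two define an element of the Massey product.
\end{proof}

\begin{lemma}\label{HH}
The $k$-vector space $\HH^3(\Lambda_\Z,B)$ has dimension at most one.
\end{lemma}
\begin{proof}
It equals $\Ext^3_{\Lambda_k^e}(\Lambda_k,B)$, and by extension of scalars we may assume $k=\mathbb F_2$. By the main theorem of \cite{Mu}, in a finite dg-enhanced triangulated category over a perfect field the invertible bimodule $B$ is stably isomorphic to the third syzygy of the diagonal bimodule. We apply this to $(\C,\Sigma,\Delta)$. It follows that our space is a quotient of $\End_{\Lambda_k^e}(B)$, which is the centre of $\Lambda_k$. The centre is $k$, because $\C$ is connected and its indecomposables have endomorphism ring $k$.
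\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
By Theorem \ref{octahedral} it remains to show that $\Delta_u$ has no model. Suppose that it has one, and let $\gamma$ and $\gamma'$ be the cocycles of Lemma \ref{cocycle} for $\Delta$ and $\Delta_u$.

Consider $b_1,b_2,b_3$ in \eqref{helix} for the triple $(0,1,2)$. Their consecutive composites vanish over $\Z$. Up to a scalar they form an AR-triangle in $\Delta$, and this triangle also lies in $\Delta_u$ because $\im b_3$ is simple. So $\{b_3,b_2,b_1\}$ consists of the same non-zero scalar for both triangulations. Evaluation at $(b_3,b_2,b_1)$ is thus a linear form on $\HH^3(\Lambda_\Z,B)$ with the same non-zero value on $\gamma$ and $\gamma'$. By Lemma \ref{HH} these cocycles are cohomologous. Consequently $\Delta$ and $\Delta_u$ have the same bracket on every complex $(f,g,h)$ defined over $\Z$.

The morphism $q$ of Example \ref{cycle} is defined over $\Z$. For an indecomposable $Y$, each column of the integer matrix $\Hom(Y,q)$ has at most one entry $1$, at most one entry $-1$, and no other non-zero entries. Such a matrix is totally unimodular, so the cokernel of $q$ is free over $\Z$. Extend $q$ to a projective resolution
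\[Z_2\xrightarrow fZ_1\xrightarrow gX\xrightarrow q\Se X\]
of this cokernel over $\Lambda_\Z$. It remains exact over $k$.

Take $(f_0,g_0,q)\in\Delta$. By exactness there are $a,b$ with $g_0=gb$ and $bf_0=fa$. For either triangulation we get $\{q,g,f\}\Sigma a\subseteq\{q,g_0,f_0\}$. The two versions of the coset $\{q,g_0,f_0\}$ therefore meet, so they are equal, and both contain the identity.

Now compute this bracket with a triangle $(f_0,g_0,q')\in\Delta_u$. We obtain $q'=qv$ for some $v$ with $vg_0=g_0$. Then $v-1$ factors through $q$, so $q'-q\in q\Hom(\Se X,X)q$. But $q'-q$ represents $\eta_{\im q}$, which is non-zero by Example \ref{cycle}.
\end{proof}

\section{Uniqueness in characteristic different from 2}

In this section $k$ has characteristic different from 2, and $u$ is any twist such that $\Delta_u$ is a triangulation. We show that $u$ is a scalar.

We work on the double cover $\CC$ of $\C$, the additive hull of $\D/F^2$. Since $F^2=\tau^{-N}$, rising and falling arrows can still be distinguished in $\CC$. For objects $X,Y$ of $\CC$ we have
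\[\Hom_\C(X,Y)=\Hom_{\CC}(X,Y)\oplus\Hom_{\CC}(X,FY),\]
and we call the two summands \emph{even} and \emph{odd}. Let $\mathcal K$ be the homotopy category of exact complexes over $\CC$. We identify it with $\underline{\modf}\,\CC$ by $K\mapsto\im d^0$, so that $[1]=\Omega^{-1}$.

For a triple, let $U_{i,j,l}$ be the cokernel of $b_1$ in \eqref{helix}. We use the same symbol for its push-downs to $\CC$ and $\C$. By \eqref{helix}, the shift $[2]$ rotates the triple, and $U_{i,j,l}[3]=sU_{i,j,l}$. These modules are familiar from higher Auslander-Reiten theory \cite{IO,OT}, and the proof of (3) below follows the description of preprojective algebras as tensor algebras \cite{BGL}.

\begin{lemma}\label{U}
Let $U=U_{i,j,l}$ and $U'=U_{i',j',l'}$.
\begin{enumerate}
\item Over $\D$, the space $\sHom(U,U')$ is one-dimensional if
\[i\leq i'<j\leq j'<l\leq l'<i+m,\]
and is zero otherwise.
\item Over $\D$ and over $\CC$ we have $\sHom(U,U'[r])=0$ for odd $r$.
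\item Every $K\in\mathcal K$ lies in a triangle $V_0\to K\to V_1[1]\to V_0[1]$, where $V_0$ and $V_1$ are sums of modules $U_{i,j,l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\D$-module $U'$ is one-dimensional at the pairs $(a,b)$ with $l'-m<a\leq i'$ and $j'<b\leq l'$, and is zero elsewhere. Basis morphisms inside this rectangle act bijectively. The homology of
\[U'(j,l)\to U'(i,l)\to U'(i,j)\to U'(l-m,j)\]
is $\sHom(U,U')$ at the second term and $\Ext^1(U,U')$ at the third. The first of these gives (1). If $(i,j)$ lies in the rectangle, then so does $(i,l)$ when $l\leq l'$, and so does $(l-m,j)$ when $l>l'$. Hence $\Ext^1(U,U')=0$. Rotating triples gives (2) over $\D$, and summing over the translates by $\tau^N$ gives it over $\CC$.

For (3), grade the algebra $\Gamma$ of $\CC$ by the number of falling arrows. Then $\Gamma_0$ is a product of path algebras of linearly oriented quivers of type $A_n$. All mesh relations have degree one, so $\Gamma$ is the tensor algebra of $\Gamma_1$ over $\Gamma_0$. Every module $M$ therefore has the standard exact sequence
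\[0\to M\otimes_{\Gamma_0}\Gamma_1\otimes_{\Gamma_0}\Gamma\to M\otimes_{\Gamma_0}\Gamma\to M\to0.\]
An indecomposable $\Gamma_0$-module is projective or the cokernel of a rising path. So every module induced from $\Gamma_0$ is a sum of projectives and modules $U_{i,j,l}$.
\end{proof}

The $\C$-module $U_{i,j,l}$ is a quotient of an indecomposable projective, so its endomorphism ring is $k$. Thus $u$ acts on it by a non-zero scalar. By Lemmas \ref{U}(1) and \ref{constant}, the scalar is the same for all triples. We divide $u$ by it, which preserves condition \textbf c of Theorem \ref{criterion}, and put $\eta=u-1$. Then $\eta$ vanishes on all shifts of the $U_{i,j,l}$. It also vanishes on their simple tops, since the projection onto the top is stably non-zero. We must show that $\eta=0$.

Let $\Psi$ be one of the two autoequivalences
\[\Psi_+=\tau s[-1],\qquad\Psi_-=\tau^2[-1]\]
of $\mathcal K$. Both become $\Se[-1]$ over $\C$. For a chain map $y:K\to\Psi K$, the component $y^1:K^1\to\Se K^0$ lies in $\mathcal Z(d^0)$. We define
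\[\langle K,y\rangle=\tr(y^1e),\]
where $e$ represents $\eta$ on the $\C$-module $\im d^0$. If $y$ is null-homotopic then $y^1\in\mathcal Z_0(d^0)$, so this number is a homotopy invariant. By Theorem \ref{criterion} it is additive for triangular chain maps on termwise split extensions. We call $K$ \emph{$\Psi$-null} if $\langle K,y\rangle=0$ for all $y:K\to\Psi K$.

\begin{lemma}\label{null}
The following hold.
\begin{enumerate}
\item If every $K$ is both $\Psi_+$-null and $\Psi_-$-null, then $\eta=0$.
\item Let $K'\to K\to K''\to K'[1]$ be a triangle with $\Hom_{\mathcal K}(K',\Psi K'')=0$. If $K'$ and $K''$ are $\Psi$-null, then so is $K$.
\item Every $K$ is $\Psi_+$-null.
\item For $y:K\to\Psi_-K$ we have $\langle\tau K,\tau y\rangle=-\langle K,y\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $d^0$ is even, the even and odd parts of an element of $\mathcal Z(d^0)$ again lie in $\mathcal Z(d^0)$. By exactness of $K$, they extend to chain maps $K\to\Psi_-K$ and $K\to\Psi_+K$. By Lemma \ref{duality}, $\eta$ then vanishes on all push-downs from $\CC$. As 2 is invertible, every $\C$-module is a summand of the push-down of its pull-up.

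(2) Realize the triangle by a termwise split extension. For $y:K\to\Psi K$, the component $K'\to\Psi K''$ is null-homotopic. So $y$ is homotopic to a triangular chain map, and additivity applies.

(3) Apply (2) to the triangle of Lemma \ref{U}(3). We have $\Psi_+(V_1[1])=\tau V_1[3]$, and this receives no morphisms from $V_0$ by Lemma \ref{U}(2).

(4) Write $e=e_0+e_1$ with $e_0$ even and $e_1$ odd. The morphisms $\omega_X:X\to F\tau^2X$ are odd, so $\tr$ vanishes on even morphisms $K^0\to\tau^2K^0$. Hence $\langle K,y\rangle=\tr(y^1e_1)$.

Over $\C$ there is an isomorphism $\chi K\cong K$, given by $1$ on the summands which are the chosen representatives modulo $F^2$, and by $-1$ on the others. It takes $\chi e$ to $e_0-e_1$. By Theorem \ref{heller}, $\eta$ commutes with $\Sigma=\tau\chi$. Therefore $\tau(e_0-e_1)$ represents $\eta$ for the complex $\tau K$. Since $\tau$ preserves $\tr$, the claim follows.
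\end{proof}

When $n$ is even, $N$ is odd, and (4) together with $\tau^N=1$ already shows that every $K$ is $\Psi_-$-null. For odd $n$ we need two more lemmas. In this case $m$ and $N$ are even, so the parities of the coordinates of a vertex of $\CC$ are well defined.

\begin{lemma}\label{oddsimples}
Let $n$ be odd. The triangulated subcategory of $\mathcal K$ generated by the simple modules at vertices with an odd coordinate consists of $\Psi_-$-null objects.
\end{lemma}
\begin{proof}
Let $\mathcal N_0$ consist of the sums of shifts of simple modules at vertices with two odd coordinates. For $0<b<m/2$, let $\mathcal N_b$ consist of the sums of shifts of the modules $U_{2a,2a+1,2a+2b}$, $a\in\Z$. These subcategories are stable under $\Psi_-$. Their objects are $\Psi_-$-null, because $\eta$ vanishes on them.

We claim that $\Hom(\mathcal N_b,\mathcal N_{b'})=0$ for $b>b'$, and that every non-zero morphism between indecomposables of one $\mathcal N_b$ is invertible.

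Stable morphisms to the simple module at $X$ count the occurrences of $X$ in a minimal complete resolution. For a generator of $\mathcal N_b$ with $b>0$, no term of \eqref{helix} has two odd coordinates. For a generator of $\mathcal N_0$, the resolution is the $s$-periodic continuation of a mesh. Vertices with two odd coordinates then occur only in every third degree, where the syzygy is simple. This proves the claim when the target is in $\mathcal N_0$.

For $b,b'>0$, by Lemma \ref{U}(2) it suffices to consider a non-zero stable morphism $U_{0,1,2b}\to U_{i',j',l'}$ over $\D$, where $(i',j',l')$ is an iterated rotation of some $(2a,2a+1,2a+2b')$. Lemma \ref{U}(1) gives $i'=0$ and $j'<2b\leq l'$. This excludes the case that $j'$ is even and $l'=j'+1$. Hence $(i',j',l')=(0,1,2b')$ and $b\leq b'$, which proves the claim.

It follows that each $\mathcal N_b$ is a triangulated subcategory, and that so is the category of iterated extensions
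\[\mathcal N=\mathcal N_{m/2-1}*\cdots*\mathcal N_1*\mathcal N_0.\]
By Lemma \ref{null}(2), all objects of $\mathcal N$ are $\Psi_-$-null.

It remains to find the other simple modules in $\mathcal N$. Let $(i,j)$ be a vertex with $i$ even and $j$ odd. If $i<j-1$, then $U_{i,j-1,j}$ lies in $\mathcal N$, and its composition factors are the simples at $(a,j)$ for $j-m<a\leq i$. If $i=j-1$, the same holds for the projective module at $(i,j)$. By induction on $i$, the simple at $(i,j)$ lies in $\mathcal N$. Applying $[3]$ gives the simples at the vertices with odd first and even second coordinate.
\end{proof}

\begin{lemma}\label{rounding}
Let $n$ be odd. Then every $K\in\mathcal K$ is $\Psi_-$-null.
\end{lemma}
\begin{proof}
Let $\mu$ round both coordinates down to even integers, where a pair outside $\D$ is read as zero. By \eqref{hom} this defines an endofunctor of $\CC$, which takes basis morphisms to basis morphisms or to zero. It satisfies $\mu^2=\mu$. The basis morphisms $\mu X\to X$ form a natural transformation $\kappa$, and both $\mu$ and $\kappa$ commute with $\tau^2$. Again by \eqref{hom} we have
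\[\Hom(Y,\mu X)\cong\Hom(Y^+,X),\]
where $Y^+$ is obtained by rounding $Y$ up to even coordinates. Hence $\mu K$ is exact, and $\kappa:\mu K\to K$ is bijective at all vertices with two even coordinates. The kernel and cokernel of the induced map on $\im d^0$ vanish at these vertices. By Lemma \ref{oddsimples} the cone of $\kappa$ is $\Psi_-$-null.

Let $y:K\to\Psi_-K$. By naturality, $y$ and $\mu y$ give a diagonal chain map on this cone. Additivity now shows that $\langle K,y\rangle$ depends only on $(\mu K,\mu y)$. Since $\mu^2=\mu$, we get
\[\langle K,y\rangle=\langle\mu K,\mu y\rangle.\]
By Lemma \ref{null}(4) the same formula holds for $\mu'=\tau^{-1}\mu\tau$, which rounds down to odd integers. But $\mu'\mu=\tau\mu$, so
\[\langle K,y\rangle=\langle\mu'\mu K,\mu'\mu y\rangle=\langle\tau\mu K,\tau\mu y\rangle=-\langle K,y\rangle.\qedhere\]
\end{proof}

\begin{theorem}\label{unique}
Let $k$ be any field of characteristic different from $2$. Every triangulation of $(\C,\Sigma)$ has the form $\{(f,g,\lambda h)\mid(f,g,h)\in\Delta\}$ for some $\lambda\in k^\times$. In particular it is triangle equivalent to the standard one.
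\end{theorem}
\begin{proof}
By Theorem \ref{heller} the triangulation is some $\Delta_u$. After rescaling $u$, we have shown that every $K$ is $\Psi_+$-null and $\Psi_-$-null. So $u$ is a scalar by Lemma \ref{null}(1). The scalar can be absorbed into the isomorphism by which the identity functor commutes with $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
Let $T=\bigoplus T_i$ be the cluster-tilting object. The quotient $\mathcal T/\add\Sigma T$ is $\modf kQ$, so $\mathcal T$ has $n(n+3)/2$ indecomposables.

As noted in \cite[Section 2.2]{KR08}, the quotient determines the AR-quiver of $\mathcal T$. Indeed, the AR-translation agrees with that of $\modf kQ$ on non-projective modules \cite{KR07}. It takes $T_i$ to $\Sigma T_i$, and takes $\Sigma T_i$ to the object corresponding to the $i$-th injective module. Every orbit of the translation contains some $T_i$. Since $\Hom(T,\Sigma T)=0$, the arrows starting at $T_i$ are those starting at the $i$-th projective module. So $\mathcal T$ has the same AR-quiver as the cluster category.

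By \cite[Section 6]{Am}, a finite triangulated category over an algebraically closed field with connected AR-quiver of type $A_n$ is standard as soon as it has more than $n(n+1)/2$ indecomposables. No enhancement is required for this. Hence $\mathcal T\simeq\C$ as $k$-categories. Since $\mathcal T$ is 2-Calabi-Yau, its suspension agrees with $\tau$ on objects, and by Lemma \ref{suspension} it is isomorphic to $\tau\chi$. The result now follows from Theorem \ref{unique}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Am} C. Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France 135 (2007).
\bibitem{BGL} D. Baer, W. Geigle, H. Lenzing, \emph{The preprojective algebra of a tame hereditary Artin algebra}, Comm. Algebra 15 (1987).
\bibitem{BKS} D. Benson, H. Krause, S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004).
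\bibitem{BMRRT} A. B. Buan, B. R. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).
\bibitem{CILLSZ} X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo, C. Zhang, \emph{Pretriangulated categories failing (TR4)}, arXiv:2608.09777.
\bibitem{DCM} J. D\'iaz Cabrera, F. Muro, \emph{An exotic finite pretriangulated category over any algebraically closed field}, arXiv:2608.15203.
\bibitem{GKO} C. Geiss, B. Keller, S. Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. 675 (2013).
\bibitem{GJ} B. Grimeland, K. M. Jacobsen, \emph{Abelian quotients of triangulated categories}, arXiv:1501.03021.
\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.
\bibitem{HL} P. He, B. Le, \emph{From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684.
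\bibitem{He} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. 74 (1968).
\bibitem{IO} O. Iyama, S. Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013).
\bibitem{Ke} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).
\bibitem{KR07} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi-Yau}, Adv. Math. 211 (2007).
\bibitem{KR08} B. Keller, I. Reiten, \emph{Acyclic Calabi-Yau categories}, with an appendix by M. Van den Bergh, Compos. Math. 144 (2008).
\bibitem{KZ} S. Koenig, B. Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. 258 (2008).
\bibitem{Mu} F. Muro, \emph{Enhanced finite triangulated categories}, J. Inst. Math. Jussieu 21 (2022).
\bibitem{MSS} F. Muro, S. Schwede, N. Strickland, \emph{Triangulated categories without models}, Invent. Math. 170 (2007).
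\bibitem{Ne91} A. Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra 139 (1991).
\bibitem{Ne01} A. Neeman, \emph{Triangulated categories}, Princeton University Press, 2001.
\bibitem{OT} S. Oppermann, H. Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. 14 (2012).
\bibitem{RVdB} A. Rizzardo, M. Van den Bergh, \emph{A $k$-linear triangulated category without a model}, Ann. of Math. 191 (2020).
\bibitem{Sh} B. Shipley, \emph{$H\mathbb Z$-algebra spectra are differential graded algebras}, Amer. J. Math. 129 (2007).
\end{thebibliography}
\end{document}
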